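\documentclass{article}

\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introlem}[introthm]{Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{introdefn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\cq}{\coloneqq}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\IP}{\textsf{IP}}
\newcommand{\TV}{\textsf{TV}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{\sffamily An Elementary Proof of the Limit Profile\\ for the Interchange Process}
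\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
The limit profile of a Markov chain describes its distance from equilibrium inside the cutoff window. Nestoridi and Olesker-Taylor found the profile of the $k$-particle interchange process on the complete $n$-graph when $k/n \to \alpha \in (0,1]$. Their result extends Teyssier's theorem on random transpositions, which is the case $k = n$.

We give a short, self-contained proof for the whole range $\alpha \in (0,1]$. It uses no characters, tableaux or Fourier transforms. We expand a single square and bound its three terms by linear algebra and counting. A separate argument gives the Gumbel profile expected for $1 \ll k \ll n$.
\end{abstract}

{\small
\begin{quote}
\begin{description}
	\item[Keywords:] cutoff, limit profile, interchange process, random transpositions, second moment method
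	\item[MSC 2020 subject classifications:] 60B15, 60C05, 60J10
\end{description}
\end{quote}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The shape of the convergence to equilibrium is known for a growing list of Markov chains. Early examples are the hypercube \cite{DGM90} and the riffle shuffle \cite{BD92}. For random transpositions, Diaconis and Shahshahani \cite{DS81} proved cutoff in 1981, and Teyssier \cite{Tey20} found the profile nearly forty years later. His method has since been carried over to longer cycles \cite{NO22a}, to star transpositions \cite{Nes24} and to conjugacy classes with many fixed points \cite{Tey26}. Nestoridi and Olesker-Taylor \cite{NO22b} adapted it to projections of random walks on groups, and so obtained the profile of the $k$-particle interchange process. All these results on permutations, from \cite{DS81} onwards, rest on the character theory of the symmetric group.

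Jain and Sawhney \cite{JS24} gave a simpler proof of Teyssier's theorem. They compare the walk, in $\ell_2$, with a uniform permutation in which a Poisson number of fixed points has been planted. The comparison is made one Fourier coefficient at a time. It uses the character formula for transpositions, the hook-length formula, Young's rule and the estimates of \cite{DS81}. Shen \cite{She26} extended this approach to longer cycles and to decks with repeated cards.

The aim of this note is to prove the theorem of \cite{NO22b}, Teyssier's case included, from first principles. We keep Jain and Sawhney's idea of an $\ell_2$ comparison, but we do not match Fourier coefficients. The only spectral information we then need is an \emph{upper bound} on one trace, and this has an elementary proof.

\subsection{The $k$-Particle Interchange Process}

Write $[n] \cq \{1, \dots, n\}$ and $(n)_r \cq n(n-1)\cdots(n-r+1)$. Let $\Sym_I$ be the group of permutations of a set $I$, and let $\Sym_n \cq \Sym_{[n]}$. For $B \subseteq I$, we view $\Sym_B$ as a subgroup of $\Sym_I$. The symbol $(i\,j)$ denotes a transposition if $i \ne j$ and the identity if $i = j$.

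\begin{introdefn}[$k$-\IP]
Let $1 \le k \le n$ and let $\Omega$ be the set of injections $x : [k] \to [n]$; here $x(a)$ is the site of particle $a$. One step of the \emph{$k$-particle interchange process} ($k$-\IP) on the complete $n$-graph picks $(i,j) \in [n]^2$ uniformly and moves from $x$ to $(i\,j) \circ x$.
\end{introdefn}

This is the chain of \cite[\S 3.1]{NO22b}. Its transition matrix $P$ is symmetric, so the uniform law $\pi$ on $\Omega$ is invariant. The group $\Sym_n$ acts transitively on $\Omega$ by composition and preserves $P$. Hence the \emph{total variation} (\TV) distance
\[
	d(t) \cq \dtv\bigl(P^t(x,\cdot), \pi\bigr) = \tfrac12 \sum_{y \in \Omega} \bigl|P^t(x,y) - \pi(y)\bigr|
\]
does not depend on $x$. We always start the chain $(X_s)_{s \ge 0}$ from $X_0(a) = a$, and we say that particle $a$ is \emph{at home} when it is at site $a$. Let $F(x)$ be the number of particles at home in $x$.

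\subsection{Limit Profiles on the Complete Graph}

Cutoff for the $k$-\IP{} was studied by Lacoin and Leblond \cite{LL11}. The following is the main theorem of \cite{NO22b}. Throughout, $k$ and $t$ are integers depending on $n$, and limits are taken as $n \to \infty$, possibly along a sequence.

\begin{introthm}[Poisson Profile]
\label{thm:poisson}
Let $\alpha \in (0,1]$ and $c \in \R$. Suppose that $k/n \to \alpha$ and $t = \tfrac12 n (\log k + c + o(1))$. Then
\[
	d(t) \to \dtv\bigl(\Pois(\alpha + \ee^{-c}), \Pois(\alpha)\bigr).
\]
\end{introthm}

Our proof treats $\alpha < 1$ and $\alpha = 1$ together. It works directly on $\Omega$, so we never have to average an approximation on $\Sym_n$ over cosets, which is the longest part of \cite{NO22b}.

Nestoridi and Olesker-Taylor also conjectured a Gumbel profile for $1 \ll k \ll n$. We confirm this in \S\ref{sec:gumbel}, which plays no part in the proof of Theorem~\ref{thm:poisson}.

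\begin{introthm}[Gumbel Profile]
\label{thm:gumbel}
Let $c \in \R$. Suppose that $k \to \infty$, $k/n \to 0$ and $t = \tfrac12 n (\log k + c + o(1))$. Then $d(t) \to 1 - \exp(-\ee^{-c})$.
\end{introthm}

This limit is the formula of Theorem~\ref{thm:poisson} at $\alpha = 0$. The conjecture in \cite{NO22b} is printed with the limit $\exp(-\ee^{-c})$; that increases with $c$, so its complement must be intended.

\subsection{Approximation Lemma for Transitive Chains}

The following inequality replaces the approximation lemmas of \cite{Tey20,NO22b}. It measures how well a guess $g$ approximates the density of the chain. We write $\pi(f) \cq \sum_x \pi(x) f(x)$.

\begin{introlem}[Approximation Lemma]
\label{lem:approx}
Let $(X_s)_{s \ge 0}$ be a Markov chain on a finite set $\Omega$, started from a point. Suppose that its transition matrix $P$ is symmetric and is preserved by a transitive group action. Let $d(t)$ be the \TV{} distance between the law of $X_t$ and the uniform law $\pi$. Then, for all $g : \Omega \to \R$ and $t \ge 0$,
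\[
	\bigl( 2 d(t) - \pi(|g - 1|) \bigr)^2
	\le
	\Tr P^{2t} - 2\, \E\, g(X_t) + \pi(g^2).
\]
\end{introlem}

We apply this with $g$ equal to the likelihood ratio of the two Poisson laws in Theorem~\ref{thm:poisson}, evaluated at $F$. It is enough to bound the first term on the right from above and the expectation from below. The bounds we obtain cancel with the last term in the limit.

\begin{rmk}
Several ingredients have earlier sources. When $k = n$, our $g$ is asymptotically the density of the planted law of \cite{JS24}. Showing that one statistic accounts for the whole second moment of a density is the principle behind small subgraph conditioning \cite{RW92,Jan95}. The Poisson limit for the fixed points of random transpositions is due to Matthews \cite{Mat88}. Bounds on eigenvalues and multiplicities like those in \S\ref{sec:prelim} were derived from character theory in \cite{DS81}, where the sign symmetry of \S\ref{sec:trace} is also used. Forsstr\"om and Jonasson \cite{FJ17} found a superset of the spectrum by elementary means. The decomposition by degree is standard; see, eg, \cite{EFP11}. Identity \eqref{eq:garnir} is a form of the simplest Garnir relation; see \cite{Jam78}. None of these results is assumed below.
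\end{rmk}

\section{Random Walks and Second Moments}
\label{sec:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $x$ be the starting point and let $h \cq |\Omega| \, P^t(x,\cdot)$ be the density of $X_t$ with respect to $\pi$. Then $2d(t) = \pi(|h-1|)$. The triangle and Cauchy--Schwarz inequalities give
\[
	\bigl( 2 d(t) - \pi(|g-1|) \bigr)^2
	\le \pi\bigl((h-g)^2\bigr)
	= \pi(h^2) - 2\pi(hg) + \pi(g^2).
\]
Here $\pi(hg) = \E\, g(X_t)$. By symmetry of $P$, we have $\pi(h^2) = |\Omega| \, P^{2t}(x,x)$. By transitivity, this equals $\Tr P^{2t}$.
\end{proof}

\section{Preliminaries for the $k$-Particle Interchange Process}
\label{sec:prelim}

The group $\Sym_n$ acts orthogonally on $\R^\Omega$ by $(\sigma f)(x) \cq f(\sigma^{-1} \circ x)$. For a finite set $I$, put
\[
	T_I \cq \sum_{i,j \in I} (i\,j),
	\qquad\text{so that}\qquad
	P = n^{-2} \, T_{[n]}.
\]
Conjugation by an element of $\Sym_I$ permutes the terms of $T_I$, so $T_I$ commutes with $\Sym_I$.

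\subsection{Eigenvalues of a Sum of Transpositions}

We first show that a large eigenvalue forces some vector to have many symmetries.

\begin{lem}
\label{lem:blocks}
Let $\Sym_I$ act linearly on a real vector space $W$, and let $\theta \in \R$ be an eigenvalue of $T_I$ on $W$. Then $I$ has a partition into blocks $B_1, \dots, B_\ell$ such that each $\Sym_{B_m}$ fixes a non-zero vector of $W$ and
\[
	\theta \le |B_1|^2 + \dots + |B_\ell|^2.
\]
\end{lem}

\begin{proof}
We use induction on $|I|$. If $I$ is empty, then $\theta = 0$. Otherwise, let $B \subseteq I$ be a largest set such that $\Sym_B$ fixes a non-zero vector $v$ of the $\theta$-eigenspace. Singletons have this property, so $B$ is non-empty.

Let $j \in I \setminus B$. The identity and the transpositions $(i\,j)$ with $i \in B$ represent the left cosets of $\Sym_B$ in $\Sym_{B \cup \{j\}}$. Therefore
\begin{equation}
\label{eq:garnir}
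	v + \sum_{i \in B} (i\,j) v
	= \frac1{|B|!} \sum_{\sigma \in \Sym_{B \cup \{j\}}} \sigma v
	= 0.
\end{equation}
Indeed, the middle expression lies in the $\theta$-eigenspace and is fixed by $\Sym_{B \cup \{j\}}$, so it vanishes by the choice of $B$. Now split $T_I$ according to whether both, one or neither of $i,j$ lie in $B$:
\[
	\theta v = T_I v = |B|^2 v - 2 |I \setminus B| \, v + T_{I \setminus B} \, v.
\]
So $T_{I \setminus B}$ has a real eigenvalue on $W$ which is at least $\theta - |B|^2$. Apply the induction hypothesis to it, and add the block $B$ to the resulting partition.
\end{proof}

\subsection{Decomposition by Degree}

Functions with many symmetries are polynomials of low degree, and there are few of those.

\begin{prop}
\label{prop:spectrum}
The space $\R^\Omega$ is an orthogonal sum of $P$-invariant subspaces $H_0, \dots, H_k$ with $\dim H_r \le (kn)^r / r!$. Writing $\rho \cq r/n$, every eigenvalue $q$ of $P$ on $H_r$ satisfies
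\[
	q \le 1 - \rho,
	\qquad\text{and}\qquad
	q \le 1 - 2\rho(1-\rho) \quad\text{if } \rho \le \tfrac12.
\]
\end{prop}

\begin{proof}
Let $V_r$ be the space of polynomials of degree at most $r$ in the $kn$ functions $\xi_{a,i}(x) \cq \mathbf 1\{x(a) = i\}$. Put $V_{-1} \cq \{0\}$ and $H_r \cq V_r \cap V_{r-1}^\perp$. The indicator of a configuration is a product of $k$ of the $\xi_{a,i}$, so $V_k = \R^\Omega$. Since $\xi_{a,i}^2 = \xi_{a,i}$, the space $V_r$ is spanned by $V_{r-1}$ and the square-free monomials of degree $r$. Thus $\dim H_r \le \binom{kn}{r} \le (kn)^r/r!$. The group $\Sym_n$ permutes the $\xi_{a,i}$, so it preserves each $H_r$, and hence so does $P$.

Suppose that $f$ is fixed by $\Sym_B$, where $|B| > n - r$. Then $f(x)$ depends only on the contents of the sites outside $B$, and there are at most $r-1$ such sites. The indicator that site $i$ has a given content is $\xi_{a,i}$ for particle $a$, or $1 - \sum_a \xi_{a,i}$ for no particle. Both have degree one, so $f \in V_{r-1}$. In particular, $\Sym_B$ fixes no non-zero vector of $H_r$.

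Lemma~\ref{lem:blocks} with $W = H_r$ now gives $n^2 q \le \sum_m b_m^2$, where the block sizes $b_m$ sum to $n$ and the largest, $b$, is at most $n-r$. Hence $n^2 q \le bn \le (n-r)n$, which is the first bound. The second bound reads $n^2 q \le (n-r)^2 + r^2$. If $b \le n/2$, it follows from $n^2 q \le bn \le n^2/2$. If $b > n/2$, it follows from $n^2 q \le b^2 + (n-b)^2$, as this expression increases with $b \in [n/2, n]$.
\end{proof}

\section{Limit Profile for the Interchange Process}
\label{sec:poisson}

In this section we work under the hypotheses of Theorem~\ref{thm:poisson}. Set
\[
	\beta \cq \ee^{-c}/\alpha,
	\qquad
	\beta_n \cq n \ee^{-2t/n}
	\qquad\text{and}\qquad
	g \cq \ee^{-\alpha\beta} (1+\beta)^F.
\]
Note that $\beta_n \to \beta$. We first deduce the theorem from three estimates, and then prove them in turn.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
The terms in Lemma~\ref{lem:approx} satisfy
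\begin{alignat*}{2}
	\limsup \, \Tr P^{2t} &\le \ee^{\alpha\beta^2} &\qquad& \text{by Proposition~\ref{prop:trace};} \\
	\liminf \, \E\, g(X_t) &\ge \ee^{\alpha\beta^2} && \text{by Proposition~\ref{prop:cross};} \\
	\lim \, \pi(g^2) &= \ee^{\alpha\beta^2} && \text{by Proposition~\ref{prop:eq}.}
\end{alignat*}
Hence $d(t) = \tfrac12 \pi(|g-1|) + o(1)$. Proposition~\ref{prop:eq} identifies the limit of the right-hand side.
\end{proof}

\subsection{Control of the Trace}
\label{sec:trace}

\begin{prop}
\label{prop:trace}
We have $\limsup \Tr P^{2t} \le \ee^{\alpha\beta^2}$.
\end{prop}

\begin{proof}
Let $S_k$ be the sum of $q^{2t}$ over the non-negative eigenvalues $q$ of the $k$-\IP, with multiplicity. For $0 \le r \le k$, put $\rho \cq r/n$ and $\delta \cq \min\{2\rho, \tfrac45\}$. Every eigenvalue on $H_r$ satisfies
\[
	q \le \ee^{-\rho(2-\delta)}.
\]
For $\rho \le \tfrac25$, this follows from the second bound of Proposition~\ref{prop:spectrum}. For $\rho \ge \tfrac25$, it follows from the first, because $1 - \rho \le \ee^{-\rho - \rho^2/2} \le \ee^{-6\rho/5}$. So $q^{2t} \le (\beta_n/n)^{r(2-\delta)}$ when $q \ge 0$. The bound on $\dim H_r$ then gives
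\begin{equation}
\label{eq:sum}
	S_k \le \sum_{r=0}^{k} \frac1{r!} \Bigl( \frac kn \, \beta_n^{2-\delta} \, n^{\delta} \Bigr)^r.
\end{equation}
For fixed $r$, we eventually have $\delta = 2r/n$, so the $r$-th term tends to $(\alpha\beta^2)^r/r!$. By convexity, $n^u \le 1 + un$ for $u \in [0,1]$. Taking $u = \tfrac54\delta$ gives $n^\delta \le (1 + \tfrac52 r)^{4/5}$. So, for $r \ge 1$, the $r$-th term is at most $(C r^{4/5})^r / r!$, with $C$ independent of $n$ and $r$. This is summable, as $r! \ge (r/\ee)^r$. By dominated convergence, $\limsup S_k \le \ee^{\alpha\beta^2}$. The same bound on \eqref{eq:sum}, with $k$ replaced by $n$ and $t$ unchanged, shows that $S_n$ is bounded.

It remains to treat the negative eigenvalues. The $k$-\IP{} is a projection of the $n$-\IP, so its eigenvalues, with multiplicity, are among those of the $n$-\IP. The latter chain lives on $\Sym_n$; it stays put with probability $\tfrac1n$ and otherwise changes the sign. Thus, if $f$ is an eigenfunction of the $n$-\IP{} with eigenvalue $q < 0$, then $\sgn \cdot f$ is one with eigenvalue $q' \cq \tfrac2n - q \in (0,1]$. Moreover, $|q| = q' - \tfrac2n \le (1 - \tfrac2n) q'$. The negative eigenvalues therefore contribute at most $(1 - \tfrac2n)^{2t} S_n$ to the trace. This tends to $0$, since $t/n \to \infty$.
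\end{proof}

\subsection{Control of the Cross Term}

\begin{prop}
\label{prop:cross}
We have $\liminf \E\, g(X_t) \ge \ee^{\alpha\beta^2}$.
\end{prop}

\begin{proof}
Let $p_r(s)$ be the probability that particles $1, \dots, r$ are all at home at time $s$, with $p_0 \cq 1$. By symmetry, any other $r$ particles give the same probability.

Let $1 \le r \le \min\{k, n/2\}$. If particles $1, \dots, r$ are at home, then at least $(n-r)^2 + r \ge n^2 - 2rn + 2r$ of the pairs $(i,j)$ keep them there. For each $a \in [r]$, the probability that $a$ is the only one of them not at home is $p_{r-1}(s) - p_r(s)$. In that case, two pairs bring $a$ home without moving the other $r-1$. Hence
\[
	p_r(s+1)
	\ge \bigl(1 - \tfrac{2r}n + \tfrac{2r}{n^2}\bigr) p_r(s) + \tfrac{2r}{n^2} \bigl(p_{r-1}(s) - p_r(s)\bigr)
	= \bigl(1 - \tfrac{2r}n\bigr) p_r(s) + \tfrac{2r}{n^2} \, p_{r-1}(s).
\]
Induction on $s$ gives
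\[
	n^r p_r(s) \ge \sum_{j=0}^r \binom rj (n-1)^j \bigl(1 - \tfrac{2j}n\bigr)^s.
\]
Indeed, both sides equal $n^r$ at $s = 0$; for the inductive step, use $1 - \tfrac{2r}n \ge 0$ and $r \binom{r-1}{j} = (r-j) \binom rj$.

For fixed $j$, we have $(n-1)^j (1 - \tfrac{2j}n)^t \to \beta^j$. So $\liminf n^r p_r(t) \ge (1+\beta)^r$ for fixed $r$. Expand $(1+\beta)^F$ as a sum over sets of particles at home, and apply Fatou's lemma:
\[
	\liminf \E\, (1+\beta)^{F(X_t)}
	= \liminf \sum_{r=0}^k \beta^r \binom kr p_r(t)
	\ge \sum_{r \ge 0} \frac{\bigl(\alpha\beta(1+\beta)\bigr)^r}{r!}
	= \ee^{\alpha\beta + \alpha\beta^2}.
	\qedhere
\]
\end{proof}

\subsection{Evaluation of the Main Term}

\begin{prop}
\label{prop:eq}
We have $\pi(g^2) \to \ee^{\alpha\beta^2}$ and $\tfrac12 \pi(|g-1|) \to \dtv\bigl(\Pois(\alpha + \ee^{-c}), \Pois(\alpha)\bigr)$.
\end{prop}

\begin{proof}
Under $\pi$, any $r$ given particles are at home with probability $1/(n)_r$. So, for $z \in \R$, dominated convergence gives
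\[
	\pi\bigl((1+z)^F\bigr) = \sum_{r=0}^k \frac{z^r}{r!} \frac{(k)_r}{(n)_r} \to \ee^{\alpha z}.
\]
Taking $z = 2\beta + \beta^2$ proves the first claim; in particular, $g$ is uniformly integrable. Taking $z \in [-1,0]$ shows that $F$ converges in law under $\pi$ to $Z \sim \Pois(\alpha)$. Hence
\[
	\pi(|g-1|) \to \E \bigl| \ee^{-\alpha\beta} (1+\beta)^Z - 1 \bigr|.
\]
Finally, $j \mapsto \ee^{-\alpha\beta}(1+\beta)^j$ is the density of $\Pois(\alpha + \alpha\beta)$ with respect to $\Pois(\alpha)$, and $\alpha\beta = \ee^{-c}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:poisson}.

\begin{rmk}
One might instead give each self-loop the same weight as an ordinary edge. The transition matrix is then $(nP + I)/(n+1)$, and the law at time $t$ is a mixture of the laws of $X_s$, where $t - s$ is binomial with mean $O(\log n)$. We showed that the density of $X_s$ is within $o(1)$ of the same function $g$ in $L^2(\pi)$ whenever $s = t + o(n)$. So Theorem~\ref{thm:poisson} holds under this convention too.
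\end{rmk}

\section{Limit Profile at Vanishing Density}
\label{sec:gumbel}

The upper bound below is Broder's marking argument (see \cite[Chapter~4]{Dia88}) written as a recursion, with the empty sites marked from the start. The lazy steps are shared out as in \cite[\S 2.2]{JS24}.

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
\emph{Lower bound.}
Let $U$ be the number of sites in $[k]$ not selected in the first $t$ steps. Its factorial moments are $(k)_r (1 - r/n)^{2t} \to \ee^{-cr}$, so $U$ converges in law to $\Pois(\ee^{-c})$. Since $F(X_t) \ge U$ and $\pi(F \ge 1) \le k/n \to 0$, we get $\liminf d(t) \ge 1 - \exp(-\ee^{-c})$.

\emph{Upper bound.}
We may assume that $k \le n/2$. For $A \subseteq [k]$ and an injection $y : A \to [n]$, let $p_s(y) \cq \P(X_s|_A = y)$. Let $m_r(s)$ be the minimum of $(n)_r \, p_s(y)$ over all such $A$ and $y$ with $|A| = r$. Thus $m_0 = 1$ and $d(t) \le 1 - m_k(t)$.

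Fix $y$ with $|A| = r \ge 1$. We have $n^2 p_{s+1}(y) = \sum_{i,j} p_s((i\,j) \circ y)$. In this sum, take the $2r(n-r)$ pairs with exactly one entry in $y(A)$, together with any $2r$ of the $n$ diagonal pairs. For each $a \in A$, these list twice over every extension of $y|_{A \setminus \{a\}}$ to $A$. They therefore contribute
\[
	2 \sum_{a \in A} p_s\bigl(y|_{A \setminus \{a\}}\bigr) \ge 2r(n-r+1) \, m_{r-1}(s) / (n)_r.
\]
Each remaining pair contributes at least $m_r(s)/(n)_r$. Hence
\[
	m_r(s+1) \ge (1 - \gamma_r) \, m_r(s) + \gamma_r \, m_{r-1}(s),
	\qquad\text{where}\qquad
	\gamma_r \cq 2r(n-r+1)/n^2.
\]
Let $G_1, \dots, G_k$ be independent geometric variables on $\{1, 2, \dots\}$ with success probabilities $\gamma_1, \dots, \gamma_k$. The probabilities $\P(G_1 + \dots + G_r \le s)$ satisfy this recursion with equality, and vanish at $s = 0$ when $r \ge 1$. By induction, $d(t) \le \P(G_1 + \dots + G_k > t)$.

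Put $Y_r \cq 2G_r/n$, and let $E_1, E_2, \dots$ be independent standard exponential variables. For fixed $r$, the variable $Y_r$ converges in law to $E_r/r$. Also, $0 \le \E Y_r - 1/r \le 2/n$ and $\Var Y_r \le 4/r^2$ for all $r \le k$. It follows that $\sum_{r \le k} \E Y_r = \sum_{r \le k} 1/r + o(1)$, and that $\sum_{r \le k} (Y_r - \E Y_r)$ converges in law to $\sum_{r \ge 1} (E_r - 1)/r$. So $\sum_{r \le k} Y_r - \log k$ has the same limit law as $\sum_{r \le k} E_r/r - \log k$. The sum $\sum_{r \le k} E_r/r$ is distributed as the maximum of $k$ independent standard exponentials, so this limit law is the standard Gumbel law. As $2t/n - \log k \to c$, we conclude that $\limsup d(t) \le 1 - \exp(-\ee^{-c})$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{DGM90}
\addcontentsline{toc}{section}{Bibliography}
\small

\bibitem[BD92]{BD92}
D.~Bayer and P.~Diaconis (1992). Trailing the dovetail shuffle to its lair. \emph{Ann. Appl. Probab.} \textbf{2}, 294--313.

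\bibitem[Dia88]{Dia88}
P.~Diaconis (1988). \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics.

\bibitem[DGM90]{DGM90}
P.~Diaconis, R.~L.~Graham and J.~A.~Morrison (1990). Asymptotic analysis of a random walk on a hypercube with many dimensions. \emph{Random Structures Algorithms} \textbf{1}, 51--72.

\bibitem[DS81]{DS81}
P.~Diaconis and M.~Shahshahani (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 159--179.

\bibitem[EFP11]{EFP11}
D.~Ellis, E.~Friedgut and H.~Pilpel (2011). Intersecting families of permutations. \emph{J. Amer. Math. Soc.} \textbf{24}, 649--682.

\bibitem[FJ17]{FJ17}
M.~P.~Forsstr\"om and J.~Jonasson (2017). The spectrum and convergence rates of exclusion and interchange processes on the complete graph. \emph{J. Theoret. Probab.} \textbf{30}. arXiv:1503.05734.

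\bibitem[JS24]{JS24}
V.~Jain and M.~Sawhney (2024). Hitting time mixing for the random transposition walk. arXiv:2410.23944; published in \emph{Probab. Theory Related Fields} (2026).

\bibitem[Jam78]{Jam78}
G.~D.~James (1978). \emph{The Representation Theory of the Symmetric Groups}. Lecture Notes in Mathematics \textbf{682}, Springer.

\bibitem[Jan95]{Jan95}
S.~Janson (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} \textbf{4}, 369--405.

\bibitem[LL11]{LL11}
H.~Lacoin and R.~Leblond (2011). Cutoff phenomenon for the simple exclusion process on the complete graph. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{8}, 285--301.

\bibitem[Mat88]{Mat88}
P.~Matthews (1988). A strong uniform time for random transpositions. \emph{J. Theoret. Probab.} \textbf{1}, 411--423.

\bibitem[Nes24]{Nes24}
E.~Nestoridi (2024). Comparing limit profiles of reversible Markov chains. \emph{Electron. J. Probab.} \textbf{29}, article 58.

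\bibitem[NO22a]{NO22a}
E.~Nestoridi and S.~Olesker-Taylor (2022). Limit profiles for reversible Markov chains. \emph{Probab. Theory Related Fields} \textbf{182}, 157--188.

\bibitem[NO22b]{NO22b}
E.~Nestoridi and S.~Olesker-Taylor (2022). Limit profile for projections of random walks on groups. arXiv:2209.12859.

\bibitem[RW92]{RW92}
R.~W.~Robinson and N.~C.~Wormald (1992). Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms} \textbf{3}, 117--125.

\bibitem[She26]{She26}
J.~Shen (2026). The $k$-cycle shuffling with repeated cards. arXiv:2603.27433.

\bibitem[Tey20]{Tey20}
L.~Teyssier (2020). Limit profile for random transpositions. \emph{Ann. Probab.} \textbf{48}, 2323--2343.

\bibitem[Tey26]{Tey26}
L.~Teyssier (2026). Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.

\end{thebibliography}

\end{document}
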